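\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Ave}{\operatorname{Ave}}
\newcommand{\nonN}{\operatorname{non}(\mathcal{N})}

\title{Continuous Linear Surjections from $C_p(X)$ onto Permutation-Invariant Spaces and Non-Symmetric Sequence Ideals}
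\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\k{a}kol and \'Sliwa showed that, in the pointwise topology, $c_0$ is the only non-zero symmetric sequence ideal inside $c_0$ onto which a space $C_p(X)$ can be mapped continuously and linearly. We extend this theorem in two directions. First, we keep only the symmetry: exactly six permutation-invariant linear subspaces of $\R^\N$ are such images, namely $\{0\}$, the constants, $c_0$, $c$, $\ell_\infty$ and $\R^\N$. Second, we drop the symmetry: a Banach sequence lattice normed by the span of its coordinate functionals is such an image if and only if that span embeds in $\ell_1$. Under the Continuum Hypothesis we characterize the images among all ideals of bounded sequences. Some set-theoretic assumption is needed here, because for the ideal $\ell_\infty(\ell_2)+c_0$ the question is undecidable in ZFC. It is also undecidable whether a compact space $K$ must contain $\beta\N$ when $C_p(K)$ maps onto $(\ell_\infty)_p$.
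\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 54C35, 46A45; Secondary 46B42, 46B45, 03E35.

\medskip
\noindent\textbf{Key words and phrases.}
$C_p$-space, quotient, permutation-invariant sequence space, Banach sequence lattice, Josefson--Nissenzweig property, Riesz product, Cohen reals.

\section{Introduction}

We work with real vector spaces and Tychonoff topological spaces. The space $C(X)$ of continuous functions on $X$, taken with pointwise convergence, is written $C_p(X)$, and $C_b(X)=C(\beta X)$ is the Banach space of bounded continuous functions. The continuous functionals on $C_p(X)$ are the finitely supported signed measures. Those supported in a set $S\subseteq X$ span a dense subspace of an isometric copy of $\ell_1(S)$ in $C_b(X)^*$.

For a linear subspace $E\subseteq\R^\N$, let $E_p$ be $E$ with the product topology. We call $E$ a \emph{$C_p$-image} if there is a continuous linear surjection $C_p(X)\to E_p$ for some $X$. If the surjection is also open, $E_p$ is a \emph{quotient} of $C_p(X)$. We call $E$ \emph{permutation-invariant} if $x\circ\sigma\in E$ for all $x\in E$ and all permutations $\sigma$ of $\N$. We call $E$ an \emph{ideal} if $x\in E$ and $|y|\le|x|$ imply $y\in E$. After deleting the coordinates on which an infinite-dimensional ideal vanishes, one may assume that it contains $c_{00}$.

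By a theorem of Rosenthal \cite{Ro}, one of $c_0$ and $\ell_2$ is a quotient of the Banach space $C(K)$ whenever $K$ is infinite and compact. Three sequence spaces have played the corresponding role for $C_p(X)$. The space $\R^\N$ is a quotient of $C_p(X)$ exactly when $X$ is not pseudocompact \cite{KSax}. The space $(\ell_\infty)_p$ is a quotient of $C_p(K)$ for every compact $K$ containing $\beta\N$ \cite{BKS18}. Finally, Banakh, K\k{a}kol and \'Sliwa \cite[Theorem 1]{BKS19} proved that $(c_0)_p$ is a continuous linear image, or equivalently a quotient, of $C_p(X)$ exactly when $C_p(X)$ has the \emph{Josefson--Nissenzweig property}, that is, when its dual contains a weak$^*$ null sequence of measures of norm one. For recent work on separable quotients of $C_p(K)$, including a consistent example with no infinite-dimensional one, see \cite{KK2,SS}. These results suggest the following question.

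\begin{problem}\label{prob}
Which permutation-invariant spaces, and which ideals, are $C_p$-images?
\end{problem}

Kania and K\k{a}kol \cite{KK1} showed that a surjection onto $(\ell_q)_p$, $1\le q<\infty$, would force the Josefson--Nissenzweig property. K\k{a}kol and \'Sliwa \cite{KS} then proved that no such surjection exists. More generally, a non-zero symmetric ideal $E\subseteq c_0$ is a $C_p$-image only if $E=c_0$. Their argument uses both the symmetry and the ideal property. Our first result removes the ideal property and the inclusion in $c_0$.

\begin{theorem}\label{thm:six}
A permutation-invariant linear subspace $E\subseteq\R^\N$ is a $C_p$-image if and only if it is one of
\[
 \{0\},\qquad \R\one,\qquad c_0,\qquad c,\qquad \ell_\infty,\qquad \R^\N ,
\]
where $\one=(1,1,\dots)$. In each case $E_p$ is a quotient of some $C_p(X)$.
\end{theorem}

Without symmetry many new images appear. They are built from finite-dimensional blocks.

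\begin{definition}
An \emph{admissible system} $\G=(G_k)$ consists of a partition of $\N$ into successive non-empty finite intervals $I_k$ and lattice norms on the spaces $G_k=\R^{I_k}$, such that the duals $G_k^*$ embed in $\ell_1$ with uniformly bounded distortion. We put $\|x\|_\G=\sup_k\|x|_{I_k}\|_{G_k}$ and
\[
 \ell_\infty(\G)=\{x:\|x\|_\G<\infty\},\qquad
 c_0(\G)=\{x:\|x|_{I_k}\|_{G_k}\to0\}.
\]
\end{definition}

\begin{theorem}\label{thm:ideals}
\begin{enumerate}
\item If an ideal $E$ with $c_{00}\subseteq E\subseteq\ell_\infty$ is a $C_p$-image, then
\[
 c_0(\G)\subseteq E\subseteq\ell_\infty(\G)
\]
for some admissible system $\G$. Moreover, $E_p$ is a quotient of $C_p(L)$ for some compact $L$.
\item Conversely, if $\G$ is admissible, then every norm-closed ideal of $\ell_\infty(\G)$ is a $C_p$-image.
\end{enumerate}
\end{theorem}

A \emph{Banach sequence lattice} is an ideal $E\supseteq c_{00}$ with a complete norm such that $|y|\le|x|$ implies $\|y\|\le\|x\|$. Let $\pi_n\in E^*$ be the coordinate functionals, let $\Pi_E\subseteq E^*$ be their closed linear span, and put $P_Nx=(x_1,\dots,x_N,0,\dots)$. The space $\Pi_E$ is \emph{norming} if $\sup_N\|P_Nx\|$ is an equivalent norm on $E$. This holds whenever $c_{00}$ is dense in $E$ or $E$ has the Fatou property.

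\begin{corollary}\label{cor:lattice}
Let $E$ be a Banach sequence lattice such that $\Pi_E$ is norming. Then $E$ is a $C_p$-image if and only if $\Pi_E$ is isomorphic to a subspace of $\ell_1$. For example, for $1\le q\le\infty$ the ideal $(\bigoplus_k\ell_q^k)_{c_0}\subseteq c_0$ is a $C_p$-image if and only if $q\ge2$.
\end{corollary}

One would like a criterion with no norming hypothesis. The next theorem gives one under the Continuum Hypothesis (CH), and shows that it cannot be proved in ZFC. Identify $\N$ with $\N^2$ and put
\[
 E_*=\ell_\infty(\ell_2)+c_0
 =\Bigl\{u+v:\ \sup_j\sum_k u_{jk}^2<\infty,\ v\in c_0(\N^2)\Bigr\}.
\]

\begin{theorem}\label{thm:CH}
For an ideal $E$ with $c_{00}\subseteq E\subseteq\ell_\infty$ consider the condition
\begin{itemize}
\item[$(*)$] $E$ has a Banach sequence lattice norm for which some Banach space $C(K)$ admits a bounded operator onto $E$, and $\Pi_E$ embeds in $\ell_1$.
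\end{itemize}
\begin{enumerate}
\item If $E$ is a $C_p$-image, then $(*)$ holds. Under CH the converse is true.
\item The ideal $E_*$ satisfies $(*)$. After adding $\aleph_2$ Cohen reals to any model of ZFC, it is not a $C_p$-image.
\end{enumerate}
Hence the statement that $E_*$ is a $C_p$-image is independent of ZFC.
\end{theorem}

We also ask which spaces $X$ produce a given image. The following corollary extends the description of the pairs $(X,E)$ in \cite{KS}.

\begin{corollary}\label{cor:pairs}
Let $X$ be a Tychonoff space.
\begin{enumerate}
\item Let $E=c$, or $E=c_0(\G)$ with $\G$ admissible. Then $E_p$ is a continuous linear image of $C_p(X)$ if and only if it is a quotient of $C_p(X)$, if and only if $C_p(X)$ has the Josefson--Nissenzweig property.
\item For admissible $\G$, the space $\ell_\infty(\G)_p$ is a continuous linear image of $C_p(X)$ if and only if $(\ell_\infty)_p$ is.
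\item Suppose that $(\ell_\infty)_p$ is not a continuous linear image of $C_p(X)$. If $E$ is an ideal, $c_{00}\subseteq E\subseteq\ell_\infty$, and $E_p$ is such an image, then $E=c_0(\G)$ for some admissible $\G$.
\end{enumerate}
\end{corollary}

For $(\ell_\infty)_p$ itself the natural guess is that the sufficient condition of \cite{BKS18} is necessary. This too is undecidable. Let $\nonN$ be the least size of a set of reals which is not Lebesgue null, and let $\cc=2^{\aleph_0}$.

\begin{theorem}\label{thm:beta}
\begin{enumerate}
\item If $\nonN=\cc$, then there is a compact space $K$ with no copy of $\beta\N$ such that $(\ell_\infty)_p$ is a quotient of $C_p(K)$.
\item If $\nonN=\aleph_1$ and $\cc=\aleph_2$, then every compact space $K$ admitting a continuous linear surjection $C_p(K)\to(\ell_\infty)_p$ contains a copy of $\beta\N$.
\end{enumerate}
\end{theorem}

The first hypothesis follows from CH or Martin's axiom, and the second holds in the random model \cite{BJ}.

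Multiplication by a positive sequence is an automorphism of $\R^\N$. So our results on ideals in $\ell_\infty$ apply to all ideals contained in a weighted $\ell_\infty$. We do not classify the non-symmetric ideals outside this class.

\section{Theorem \ref{thm:alternative} and its proof}

Throughout, a continuous linear map $T:C_p(X)\to\R^\N$ is written $Tf=(\mu_n(f))_n$, with $\mu_n$ finitely supported. For $A\subseteq\N$ put $E|_A=\{x|_A:x\in E\}$. Part (i) below refines the functional boundedness theorem of \cite[Section 2]{KS}.

\begin{theorem}\label{thm:alternative}
Let $T:C_p(X)\to\R^\N$ be continuous and linear, with range $E$.
\begin{enumerate}
\item Either $E|_A=\R^A$ for some infinite $A$, or $E=T(C_b(X))$.
\item If $\{\mu_n:n\in\N\}$ is bounded but not relatively compact in norm, then $c_0(A)\subseteq E|_A+\R\one_A$ for some infinite $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
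Put $S=\bigcup_n\supp\mu_n$.

(i) If every $f\in C(X)$ is bounded on $S$, then truncating $f$ at a high level does not change $Tf$. Hence $E=T(C_b(X))$.

Otherwise some continuous $h\ge0$ is unbounded on $S$. Choose $n_1<n_2<\cdots$ so that the numbers $t_k=\max h(\supp\mu_{n_k})$ satisfy $t_{k+1}>t_k+1$. By complete regularity there are $f_k\in C(X)$ which vanish outside $\{h>t_k-1\}$ and satisfy $\mu_{n_k}(f_k)=1$. Then $\mu_{n_k}(f_j)=0$ for $j>k$. For every $a\in\R^\N$ the sum $f=\sum_ja_jf_j$ is locally finite, hence continuous, and
\[
 \mu_{n_k}(f)=a_k+\sum_{j<k}a_j\mu_{n_k}(f_j).
\]
By choosing the $a_k$ recursively we can prescribe these values arbitrarily. Take $A=\{n_k:k\in\N\}$.

(ii) We use three classical results from \cite[Chapter VII]{Di}. By Schur's theorem for $\ell_1(S)$, the set $\{\mu_n\}$ is not relatively weakly compact in $C(\beta X)^*$. The Dieudonn\'e--Grothendieck criterion gives $\delta>0$, disjoint open sets $U_k\subseteq\beta X$ and distinct indices $n_k$ with $|\mu_{n_k}(U_k)|>\delta$. By Rosenthal's lemma we may pass to a subsequence for which $\sum_{j\ne k}|\mu_{n_k}|(U_j)\le\delta/3$ for all $k$.

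Choose $f_k\in C(\beta X)$ vanishing outside $U_k$, with $\|f_k\|\le1/\delta$ and $\mu_{n_k}(f_k)=1$. Put $m_{kj}=\mu_{n_k}(f_j)$. Then $m_{kk}=1$ and $\sum_{j\ne k}|m_{kj}|\le1/3$. Passing to a further subsequence, we may assume that $b_j=\lim_km_{kj}$ exists for every $j$. Then $\sum_j|b_j|\le1/3$. The formula
\[
 (Ma)_k=\sum_j(m_{kj}-b_j)a_j
\]
defines an operator $M:c_0\to c_0$ with $\|M-\mathrm{Id}\|\le2/3$. So $M$ is onto. For $a\in c_0$ the series $f=\sum_ja_jf_j$ converges uniformly, and $(\mu_{n_k}(f))_k$ differs from $Ma$ by a constant sequence. Again take $A=\{n_k:k\in\N\}$.
\end{proof}

If $E=T(C_b(X))$, then the quotient norm $q(x)=\inf\{\|f\|_\infty:Tf=x\}$ makes $E$ a Banach space with continuous coordinates. The next lemma is essentially contained in \cite[Sections 3 and 4]{KS}.

\begin{lemma}\label{lem:norm}
Let $E$ be an ideal with $c_{00}\subseteq E\subseteq\ell_\infty$, and let $T:C_p(X)\to E_p$ be a continuous linear surjection. Then $E$ has a Banach sequence lattice norm for which $T:C(\beta X)\to E$ is bounded and onto, and $\Pi_E$ embeds in $\ell_1$.
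\end{lemma}

\begin{proof}
Theorem \ref{thm:alternative}(i) gives $E=T(C_b(X))$. By the closed graph theorem, multiplication $\ell_\infty\times(E,q)\to(E,q)$ is separately continuous, and hence bounded. Thus $\|x\|=\sup\{q(ax):\|a\|_\infty\le1\}$ is a lattice norm equivalent to $q$. The adjoint $T^*$ is an isomorphic embedding. It sends $\pi_n$ to $\mu_n\in\ell_1(S)$, where $S=\bigcup_n\supp\mu_n$ is countable.
\end{proof}

We shall recognize open maps by the following standard test.

\begin{lemma}\label{lem:open}
Let $V\subseteq\R^\Gamma$ be a linear subspace with the pointwise topology, and let $T:V\to E_p$ be a linear surjection. Suppose that for each finite $F\subseteq\Gamma$ there is $N$ such that every $x\in E$ with $P_Nx=0$ has a preimage vanishing on $F$. Then $T$ is open.
\end{lemma}

\begin{proof}
Let $U=\{f\in V:|f|<\eps\text{ on }F\}$. The set $T(U)$ is convex, absorbing, and invariant under translations by $E\cap\ker P_N$. So it is the preimage under $P_N$ of a convex absorbing subset of the finite-dimensional space $P_N(E)$. Such a subset is a neighbourhood of zero.
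\end{proof}

\section{Two Banach-space theorems}

We write $\Ave_\eps$ for the average over all choices of signs. For real numbers, $\Ave_\eps|\sum_k\eps_ka_k|\ge\max_k|a_k|$. Hence in every $L_1$-space
\begin{equation}\label{eq:max}
 \Ave_\eps\Bigl\|\sum_{k=1}^m\eps_ku_k\Bigr\|\ge\bigl\|\,|u_1|\vee\dots\vee|u_m|\,\bigr\|.
\end{equation}
The first theorem is proved by a blocking argument of the kind introduced by Johnson and Zippin \cite{JZ}.

\begin{theorem}\label{thm:block}
Let $E$ be a Banach sequence lattice such that $\Pi_E$ embeds in $\ell_1$. Then there are an admissible system $\G$, with each $G_k$ normed as a subspace of $E$, and a constant $C'$ such that
\begin{equation}\label{eq:block}
 \|x\|_\G\le\sup_N\|P_Nx\|\le C'\|x\|_\G\qquad(x\in E).
\end{equation}
In particular, $c_0(\G)\subseteq E\subseteq\ell_\infty(\G)$.
\end{theorem}

\begin{proof}
The sequence $(\pi_n)$ is a $1$-unconditional basis of $\Pi_E$. After a small perturbation we have an operator $J:\Pi_E\to\ell_1$ such that $\|y\|\le\|Jy\|\le C\|y\|$ and every $J\pi_n$ is finitely supported.

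We claim that for every finite $D\subseteq\N$ there is $N(D)$ such that
\begin{equation}\label{eq:tail}
 \|\one_{\N\setminus D}Jy\|\ge\tfrac13\|y\|
 \qquad\text{for } y\in\spn\{\pi_n:n>N(D)\}.
\end{equation}
If not, there is a normalized block sequence $(y_i)$ with $\|\one_{\N\setminus D}Jy_i\|<1/3$. As $D$ is finite, $\|\one_DJ(y_i-y_j)\|<1/3$ for some $i\ne j$. Then $1\le\|y_i-y_j\|\le\|J(y_i-y_j)\|<1$, which is absurd.

Put $N_0=0$ and $D_{-1}=D_0=\emptyset$. For $k\ge1$ choose $N_k>\max\{N_{k-1},N(D_{k-1})\}$, and put
\[
 I_k=(N_{k-1},N_k],\qquad D_k=\bigcup_{n\le N_k}\supp J\pi_n .
\]
Let $G_k=\R^{I_k}$ carry the norm of $E$. Then $G_k^*$ is isometric to $\spn\{\pi_n:n\in I_k\}$, so $\G$ is admissible.

Let $y_k\in G_k^*$ for $k\le m$. The vector $Jy_k$ is supported in $D_k$. By \eqref{eq:tail}, its restriction to $D_k\setminus D_{k-2}$ has norm at least $\|y_k\|/3$. No point lies in more than two of the sets $D_k\setminus D_{k-2}$. Unconditionality and \eqref{eq:max} now give
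\[
 C\Bigl\|\sum_ky_k\Bigr\|
 \ge\Ave_\eps\Bigl\|\sum_k\eps_kJy_k\Bigr\|
 \ge\frac12\sum_k\|\one_{D_k\setminus D_{k-2}}Jy_k\|
 \ge\frac16\sum_k\|y_k\|.
\]
Every $x\in c_{00}$ is normed by a finite combination of the $\pi_n$. Hence $\|x\|\le6C\|x\|_\G$ on $c_{00}$, and \eqref{eq:block} follows. Since $E$ is complete, this estimate also gives $c_0(\G)\subseteq E$.
\end{proof}

The second theorem represents $\ell_\infty(\G)$ as a quotient of $\ell_\infty$ by a map which is controlled, coordinate by coordinate, by a gradient obeying the Leibniz inequality. The proof uses the complex Riesz products of Salem and Zygmund \cite{SZ}.

\begin{theorem}\label{thm:gradient}
Let $\G$ be admissible. There are a disjoint union $\Omega=\bigcup_k\Omega_k$ of finite sets, a bounded operator $R:\ell_\infty(\Omega)\to\ell_\infty(\G)$, and a map $\nabla:\ell_\infty(\Omega)\to[0,\infty)^\N$ whose coordinates are seminorms, such that:
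\begin{enumerate}
\item $(Rf)|_{I_k}$ depends only on $f|_{\Omega_k}$;
\item $|Rf|\le\nabla f$, $\nabla\one=0$, and $\nabla(fg)\le\|f\|_\infty\nabla g+\|g\|_\infty\nabla f$;
\item for every $x\in\ell_\infty(\G)$ there is $f$ with $Rf=x$, $\nabla f\le4|x|$, and $\|f|_{\Omega_k}\|_\infty\le2\|x|_{I_k}\|_{G_k}$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat one block $G=\R^I$, with a bound on $\|R\|$ independent of the block. There are a finite set $D$ and $J:G^*\to\ell_1(D)$ with $\|y\|\le\|Jy\|\le C\|y\|$, where $C$ depends only on $\G$. Put $w_{nd}=|(J\pi_n)(d)|$. The norm of $y=\sum_ny_n\pi_n$ is unaffected by changes of signs, so
\begin{equation}\label{eq:average}
 \|y\|\le\sum_{d\in D}\Ave_\eps\Bigl|\sum_{n\in I}\eps_ny_nw_{nd}\Bigr|\le C\|y\|.
\end{equation}
For $\eps\in\{-1,1\}^I$ let $\eps^n$ be $\eps$ with its $n$th sign reversed. For a function $f$ on $D\times\{-1,1\}^I$ define
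\begin{align*}
 (Rf)_n&=\sum_dw_{nd}\Ave_\eps\bigl(\eps_nf(d,\eps)\bigr),\\
 (\nabla f)_n&=\sum_dw_{nd}\max_\eps|f(d,\eps)-f(d,\eps^n)|.
\end{align*}
The upper estimate in \eqref{eq:average} gives $\|R\|\le C$. Pairing $\eps$ with $\eps^n$ gives $|Rf|\le\nabla f$, and the rest of (ii) is immediate.

For (iii) we may assume $\|x\|_G=1$. By \eqref{eq:average},
\[
 |y(x)|\le\sum_d\Bigl(\sum_ny_n^2w_{nd}^2\Bigr)^{1/2}\qquad(y\in G^*).
\]
The Hahn--Banach theorem, applied in $\ell_1(D;\ell_2(I))$, yields numbers $h_{nd}$ such that
\[
 \sum_nh_{nd}^2\le1\quad(d\in D),\qquad \sum_dw_{nd}h_{nd}=x_n\quad(n\in I).
\]
Replace $h_{nd}$ by $x_n|h_{nd}|/\sum_{d'}w_{nd'}|h_{nd'}|$, or by $0$ if the denominator vanishes. Both properties are preserved, and now also $\sum_dw_{nd}|h_{nd}|=|x_n|$. Put
\[
 f(d,\eps)=\operatorname{Im}\prod_{n\in I}(1+\mathrm{i}\,h_{nd}\eps_n).
\]
Every subproduct has modulus at most $\prod_n(1+h_{nd}^2)^{1/2}\le\sqrt e<2$. Hence $|f|\le2$ and $|f(d,\eps)-f(d,\eps^n)|\le4|h_{nd}|$, so $\nabla f\le4|x|$. Finally $\Ave_\eps(\eps_nf(d,\eps))=h_{nd}$, so $Rf=x$.
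\end{proof}

By (i), $R$ is continuous for the pointwise topologies. By (i) and (iii), it maps $c_0(\Omega)$ onto $c_0(\G)$, and a sequence vanishing on $I_1\cup\dots\cup I_m$ has a preimage vanishing on $\Omega_1\cup\dots\cup\Omega_m$. By Lemma \ref{lem:open}, $R:c_0(\Omega)_p\to c_0(\G)_p$ is a quotient map.

\section{Proofs of the main Theorems \ref{thm:six} and \ref{thm:ideals}}

The following algebraic lemma takes the place of the ideal property. It rests on the familiar device of sending mass to infinity along a binary tree.

\begin{lemma}\label{lem:tree}
Let $E\subseteq\R^\N$ be a permutation-invariant linear subspace. Let $V(A)$ stand either for $c_0(A)$ or for $\R^A$. If $V(A)\subseteq E|_A+\R\one_A$ for some infinite $A$, then $V(\N)\subseteq E$.
\end{lemma}

\begin{proof}
By shrinking $A$ and permuting, we see that the hypothesis holds for every infinite, co-infinite $A$. Let $u\in V(A)$, and choose $x\in E$ with $x|_A-u$ constant. If $\sigma$ permutes $A$ and fixes all other points, then $x-x\circ\sigma$ is the extension of $u-u\circ\sigma$ by zero. So this extension belongs to $E$.

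It suffices to show that $z\in E$ whenever $z\in V(\N)$ vanishes outside an infinite, co-infinite set $B$. Choose a co-infinite $A\supseteq B$ with $A\setminus B$ infinite. Identify $A$ with $B\times2^{<\omega}$ so that $b\in B$ corresponds to $(b,\emptyset)$. For $r,i\in\{0,1\}$ define $u_r\in V(A)$ by
\[
 u_r(b,s)=
 \begin{cases}
 2^{-|s|-1}z_b,& |s|\equiv r\pmod2,\\
 0,&\text{otherwise},
 \end{cases}
\]
and let $\sigma_{r,i}$ interchange $(b,s)$ and $(b,s^\frown i)$ whenever $|s|\equiv r\pmod 2$. Consider
\[
 \sum_{r,i}(u_r-u_r\circ\sigma_{r,i})\in E.
\]
At $(b,s)$, the interchanges with the two successors contribute $2^{-|s|}z_b$ in total. If $s\ne\emptyset$, the interchange with the predecessor contributes $-2^{-|s|}z_b$. Thus the sum equals $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Let $T:C_p(X)\to E_p$ be a continuous linear surjection, and assume $E\ne\R^\N$. By Theorem \ref{thm:alternative}(i) and Lemma \ref{lem:tree}, $E=T(C_b(X))$. All sequences of indices below are chosen to omit infinitely many integers, so that the correspondences between them extend to permutations of $\N$.

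Suppose that $x\in E$ is unbounded. Then some permutation $y$ of $x$ satisfies $|y_{2k}|>k\|\mu_{2k}\|$ for all $k$. This is impossible, since $y=Tf$ with $f$ bounded. Hence $E\subseteq\ell_\infty$, and $\sup_n\|\mu_n\|<\infty$ by uniform boundedness.

\emph{Case 1: $\{\mu_n\}$ is relatively compact in norm.}
Suppose that $x\in E$ is not eventually constant. Choose $i_1<j_1<i_2<j_2<\cdots$ with $d_k=|x_{i_k}-x_{j_k}|>0$. From a convergent subsequence of $(\mu_n)$ choose $p_1<q_1<p_2<q_2<\cdots$ with $\|\mu_{p_k}-\mu_{q_k}\|<d_k/k$. Some permutation $y$ of $x$ satisfies $|y_{p_k}-y_{q_k}|=d_k$ for all $k$. Writing $y=Tf$ with $f$ bounded, we get $\|f\|_\infty\ge k$ for all $k$, a contradiction.

So the Banach space $(E,q)$ has at most countable dimension, and is therefore finite-dimensional. If some $x\in E$ had $x_i\ne x_j$, a transposition would give $e_i-e_j\in E$. Then all differences of unit vectors would lie in $E$, which is impossible. Thus $E=\{0\}$ or $E=\R\one$.

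\emph{Case 2: $\{\mu_n\}$ is not relatively compact in norm.}
Theorem \ref{thm:alternative}(ii) and Lemma \ref{lem:tree} give $c_0\subseteq E$. If $E\subseteq c$, then $E=c_0$ or $E=c$. Otherwise some $x\in E$ has two cluster values $a\ne b$. After adding an element of $c_0$, we may assume that $x$ takes both values infinitely often. Split $\{n:x_n=a\}$ into two infinite sets and let $B$ be one of them. Then $x+(b-a)\one_B$ is a permutation of $x$, so $\one_B\in E$. By invariance and linearity, $E$ contains every characteristic function.

We finish with an argument of Seever \cite{Se}. If $T:C_b(X)\to\ell_\infty$ were not onto, there would be $m_j\in\ell_\infty^*$ with $\|m_j\|\to\infty$ and $\|T^*m_j\|\le1$. Then $\sup_j|m_j(\one_B)|<\infty$ for every $B\subseteq\N$. This contradicts the Nikodym--Grothendieck boundedness theorem \cite[Chapter VII]{Di}. Hence $E=\ell_\infty$.

It remains to realize the six spaces as quotients. This is clear for $\{0\}$, $\R\one$ and $\R^\N=C_p(\N)$. For $c_0$ and $\ell_\infty$ see \cite{BKS19,BKS18}. For $c$, define a continuous map $U:(c_0)_p\to c_p$ by
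\begin{equation}\label{eq:U}
 (Ux)_n=x_{2n}+\sum_{j\le n}2^{-j}x_{2j-1}.
\end{equation}
Let $N\ge0$, and let $y\in c$ have limit $t$ and satisfy $P_Ny=0$. Put $x_{2N+1}=2^{N+1}t$ and $x_{2n}=y_n-t$ for $n>N$, and let the other coordinates of $x$ vanish. Then $Ux=y$ and $P_{2N}x=0$. So $U$ is onto, and it is open by Lemma \ref{lem:open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideals}]
We begin with (ii). Let $E$ be a closed ideal of $\ell_\infty(\G)$. In the notation of Theorem \ref{thm:gradient}, put
\[
 \mathcal A_0=\{f\in\ell_\infty(\Omega):\nabla f\in E\}.
\]
Since $E$ is an ideal, part (ii) of that theorem shows that $\mathcal A_0$ is a unital subalgebra and that $R(\mathcal A_0)\subseteq E$. Part (iii) gives $R(\mathcal A_0)=E$. As $E$ is closed, the uniform closure $\mathcal A$ of $\mathcal A_0$ also satisfies $R(\mathcal A)=E$. Now $\mathcal A=C(K)$, where $K$ is the compact space of characters of $\mathcal A$. Each coordinate of $R$ is a finite combination of evaluations at points of $\Omega$, and these are characters. So $R:C_p(K)\to E_p$ is continuous.

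(i) Lemma \ref{lem:norm} and Theorem \ref{thm:block} give the system $\G$. They also give a compact space $K$ and a continuous linear surjection $T:C_p(K)\to E_p$ which is bounded as a map $C(K)\to\ell_\infty(\G)$. For $f\in C(K\times[0,1])$ put
\[
 f_k=\frac1k\sum_{j=1}^kf(\cdot,j/k),\qquad f_\infty=\int_0^1f(\cdot,t)\,dt,
\]
and let $T'f$ be the sequence which agrees with $Tf_k$ on $I_k$ for every $k$. Since $f_k\to f_\infty$ uniformly, $T'f-Tf_\infty\in c_0(\G)$. Hence
\[
 \widetilde T:C_p(K\times[0,1])\times c_0(\Omega)_p\to E_p,\qquad
 \widetilde T(f,g)=T'f+Rg,
\]
is well defined and continuous.

Let $F\subseteq K\times[0,1]$ be finite, let $m\ge0$, and let $x=Tu$ vanish on $I_1\cup\dots\cup I_m$. Choose $h\in C[0,1]$ with integral $1$ which vanishes on the projection of $F$ and at all points $j/k$ with $j\le k\le m$. The function $f(z,t)=u(z)h(t)$ vanishes on $F$. The sequence $x-T'f$ belongs to $c_0(\G)$ and vanishes on $I_1\cup\dots\cup I_m$. So it equals $Rg$ for some $g\in c_0(\Omega)$ vanishing on $\Omega_1\cup\dots\cup\Omega_m$. Thus $\widetilde T$ is onto, and it is open by Lemma \ref{lem:open}. Its domain is complemented in $C_p(L)$, where $L$ is the disjoint union of $K\times[0,1]$ and a convergent sequence.
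\end{proof}

\section{Proof of Theorem \ref{thm:CH}}

We first replace Radon measures by finitely supported ones. For a single measure, the next lemma follows from Losert's theorem on uniformly distributed sequences in dyadic spaces \cite{Lo}.

\begin{lemma}\label{lem:sampling}
For every sequence $(\lambda_s)$ of Radon probability measures on $2^{\omega_1}$ there are finitely supported probability measures $\lambda'_s$ such that $\lambda_s(f)-\lambda'_s(f)\to0$ for all $f\in C(2^{\omega_1})$.
\end{lemma}

\begin{proof}
We take $\lambda'_s=\frac1s\sum_{i\le s}\delta_{z_{s,i}}$ and define the points $z_{s,i}$ one coordinate at a time. For a finite set $F$ of coordinates already treated, let $d_s(F)$ be the $\ell_1$-distance between the marginals of $\lambda_s$ and $\lambda_s'$ on $2^F$. It increases with $F$. We maintain the condition that $d_s(F)\to0$ for every such $F$. This condition passes through limit stages, and it implies the lemma by the Stone--Weierstrass theorem.

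Suppose the coordinates below $\alpha<\omega_1$ have been treated. Write $\alpha$ as the union of finite sets $F_1\subseteq F_2\subseteq\cdots$. Choose $j(s)\to\infty$ so slowly that the sets $H_s=F_{j(s)}$ satisfy
\[
 d_s(H_s)+2^{|H_s|}/s\to0 .
\]
Fix $s$ and $\tau\in2^{H_s}$. Let $p_\tau$ be the conditional $\lambda_s$-probability of $z(\alpha)=1$ given $z|_{H_s}=\tau$, or $0$ if this is undefined. Let $m_\tau$ be the number of indices $i$ with $z_{s,i}|_{H_s}=\tau$. Put $z_{s,i}(\alpha)=1$ for $\lfloor p_\tau m_\tau\rfloor$ of these indices, and $z_{s,i}(\alpha)=0$ for the others. Then
\[
 d_s(H_s\cup\{\alpha\})\le d_s(H_s)+2\cdot2^{|H_s|}/s\to0 .
\]
Each finite subset of $\alpha+1$ lies in $H_s\cup\{\alpha\}$ for large $s$, so the condition is maintained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CH}(i)]
Necessity is Lemma \ref{lem:norm}. Assume CH and $(*)$. Choose a preimage in $C(K)$ for each of the $\aleph_1$ elements of $E$. After rescaling, these functions define a continuous map $K\to[-1,1]^{\omega_1}$. Composition with it gives a bounded operator from $C([-1,1]^{\omega_1})$ onto $E$. By the Milutin--Pe{\l}czy\'nski theorem \cite{Pe}, $C([-1,1]^{\omega_1})$ is isomorphic to a complemented subspace of $C(2^{\omega_1})$. So there is a bounded surjection $Q:C(2^{\omega_1})\to E$.

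Take $\G$ from Theorem \ref{thm:block} and put $Q_kf=(Qf)|_{I_k}$. The operator $Q_k$ is integration against a $G_k$-valued density with respect to a Radon measure. Approximating this density by a simple function, we obtain operators
\[
 \widetilde Q_kf=\sum_{s\in S_k}\lambda_s(f)v_s,\qquad \|Q_k-\widetilde Q_k\|\le1/k .
\]
Here the $S_k$ are successive finite intervals of $\N$, the vectors $v_s$ lie in $G_k$, and the $\lambda_s$, $s\in S_k$, are mutually singular probability measures. By singularity,
\[
 \sum_{s\in S_k}|y(v_s)|=\|\widetilde Q_k^*y\|\le(\|Q\|+1)\|y\|\qquad(y\in G_k^*).
\]
Take $\lambda'_s$ from Lemma \ref{lem:sampling}, and let $Q'f$ equal $\sum_{s\in S_k}\lambda'_s(f)v_s$ on $I_k$. Then
\[
 \|(Q'f-Qf)|_{I_k}\|\le\frac{\|f\|_\infty}k+(\|Q\|+1)\max_{s\in S_k}|\lambda_s(f)-\lambda'_s(f)|\to0 .
\]
So $Q'f-Qf\in c_0(\G)\subseteq E$. Therefore $(f,g)\mapsto Q'f+Rg$ is a continuous linear surjection of $C_p(2^{\omega_1})\times c_0(\Omega)_p$ onto $E_p$. As before, the domain is complemented in a $C_p$-space.
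\end{proof}

Forcing enters only through the following lemma.

\begin{lemma}\label{lem:cohen}
The following holds after adding $\aleph_2$ Cohen reals. Let $A\subseteq\N$ be infinite, let $r\in\N$, and let $Y_j$, $j\in\N$, be non-empty finite sets. Let
\[
 \Phi_j:\N^\N\to Y_j,\qquad \sigma_j:Y_j^r\to\{-1,1\}^r
\]
be arbitrary maps. Then there are $\psi_1,\dots,\psi_r\in\N^\N$ such that for infinitely many $j\in A$ there is $a_j\in\N$ with
\begin{equation}\label{eq:guess}
 \psi_i(j)=a_j\iff\sigma_j\bigl(\Phi_j(\psi_1),\dots,\Phi_j(\psi_r)\bigr)_i=1
 \qquad(i\le r).
\end{equation}
\end{lemma}

\begin{proof}
Let the extension be $V[c_\alpha:\alpha<\omega_2]$, with $c_\alpha\in\N^\N$. We may assume $Y_j\subseteq\N$. By the countable chain condition, the data $A,(Y_j),(\sigma_j)$ lie in $V[c_\beta:\beta\in D]$ for a countable $D\in V$. Likewise the sequence $(\Phi_j(c_\alpha))_j$ lies in $V[c_\beta:\beta\in D_\alpha]$ for a countable $D_\alpha\in V$. The free set theorem \cite{Ha}, applied to the map $\alpha\mapsto D_\alpha$ on $\omega_2$, gives distinct $\alpha_1,\dots,\alpha_r\notin D$ with $\alpha_i\notin D_{\alpha_l}$ for $i\ne l$.

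Put $\psi_i=c_{\alpha_i}$ and $V'=V[c_\beta:\beta\ne\alpha_1,\dots,\alpha_r]$. Then $V'$ contains the data, and $\psi_1,\dots,\psi_r$ are mutually Cohen generic over $V'$. The sequence $(\Phi_j(\psi_i))_j$ belongs to $V'[\psi_i]$. Choose a name $\dot y_i\in V'$ for it which involves only the $i$th Cohen real and is forced to lie in $\prod_jY_j$.

Work in $V'$. Let $(p_1,\dots,p_r)$ be a condition, so each $p_i$ is a finite partial function from $\N$ to $\N$. Let $j\in A$ lie outside all their domains. For $i\le r$ and $a\in\N$ choose an extension $p_{i,a}$ of $p_i\cup\{(j,a)\}$ which decides $\dot y_i(j)$, say as $y_{i,a}$. As $Y_j^r$ is finite, there are $a\ne b$ with $y_{i,a}=y_{i,b}$ for all $i$. Let $\sigma=\sigma_j(y_{1,a},\dots,y_{r,a})$. Extend $p_i$ to $p_{i,a}$ if $\sigma_i=1$, and to $p_{i,b}$ otherwise. The resulting condition forces \eqref{eq:guess} with $a_j=a$ and with $\dot y_i(j)$ in place of $\Phi_j(\psi_i)$. Since $j$ can be arbitrarily large, genericity proves the lemma.
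\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CH}(ii)]
The ideal $E_*$ is a Banach sequence lattice under
\[
 \|x\|=\inf\Bigl\{\sup_j\Bigl(\sum_ku_{jk}^2\Bigr)^{1/2}+\|v\|_\infty:\ x=u+v,\ v\in c_0(\N^2)\Bigr\}.
\]
On $c_{00}$ this is the supremum norm, so $\Pi_{E_*}$ is isometric to $\ell_1$. Since $\ell_2$ embeds in $L_1$, it is a quotient of $L_\infty$. Hence $E_*$ is a quotient of $\ell_\infty(L_\infty)\oplus c$, which is a $C(K)$-space. This proves $(*)$.

Now work in the Cohen extension, and suppose that $T:C_p(K)\to(E_*)_p$ is a continuous linear surjection, with $Tf=(\mu_{j,k}(f))_{j,k}$. By Theorem \ref{thm:alternative}(i) we may take $K$ compact. By the closed graph and open mapping theorems, $T:C(K)\to E_*$ is bounded and open. For $\psi\in\N^\N$ the characteristic function of the graph of $\psi$ has norm $1$ in $E_*$. After rescaling $T$, we may assume that it equals $Tf_\psi$ with $\|f_\psi\|_\infty\le1$, for every $\psi$. Put $M=\|T\|$, so that $\|\mu_{j,k}\|\le M$.

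\emph{Claim.} Let $A\subseteq\N$ be infinite, and let $\nu_j$ be finitely supported positive measures on $K$ with $B=\sup_j\|\nu_j\|<\infty$. Then there are an infinite $A'\subseteq A$, a sequence $\varphi\in\N^\N$ and $g\in C(K)$ with $\|g\|_\infty\le1$ such that
\[
 \mu_{j,\varphi(j)}(g)\ge\tfrac12,\qquad \nu_j(|g|)\le\tfrac14\qquad(j\in A').
\]

To prove this, choose $r$ with $2B/\sqrt r\le1/4$. Let $Y_j$ be a finite $r^{-1/2}$-net, for the supremum norm, in $[-1,1]^{\supp\nu_j}$. Let $\Phi_j(\psi)\in Y_j$ be within $r^{-1/2}$ of the restriction of $f_\psi$. For $y=(y_1,\dots,y_r)\in Y_j^r$ we have
\[
 \Ave_\eps\,\nu_j\Bigl(\Bigl|\frac1r\sum_i\eps_iy_i\Bigr|\Bigr)\le\frac B{\sqrt r}.
\]
Let $\sigma_j(y)$ be a choice of signs for which the value is at most $B/\sqrt r$. Reversing all signs if necessary, we may assume that at least half of them equal $1$. Apply Lemma \ref{lem:cohen}. Pass to an infinite set $A'\subseteq A$ on which \eqref{eq:guess} holds with one fixed vector of signs $\eps$. Put $g=\frac1r\sum_i\eps_if_{\psi_i}$, and $\varphi(j)=a_j$ for $j\in A'$. For these $j$,
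\[
 \mu_{j,\varphi(j)}(g)=\frac{|\{i:\eps_i=1\}|}r\ge\frac12,\qquad
 \nu_j(|g|)\le\frac{2B}{\sqrt r}\le\frac14 .
\]
The Claim is proved.

Fix $m$ and apply the Claim $m$ times, using $\nu_j=\sum_{l<i}|\mu_{j,\varphi_l(j)}|$ at step $i$. We obtain $\varphi_1,\dots,\varphi_m$, functions $g_1,\dots,g_m$ of norm at most $1$, and an infinite set $A$ such that
\[
 \mu_{j,\varphi_i(j)}(g_i)\ge\tfrac12,\qquad
 \sum_{l<i}|\mu_{j,\varphi_l(j)}|(|g_i|)\le\tfrac14\qquad(j\in A,\ i\le m).
\]
In particular, $\varphi_1(j),\dots,\varphi_m(j)$ are distinct for $j\in A$. Fix a free ultrafilter containing $A$, and let $\lambda_i\in C(K)^*$ be the weak$^*$ limit of $\mu_{j,\varphi_i(j)}$ along it. If $Tf=u+v$ with $v\in c_0(\N^2)$, then $v$ does not contribute to $\lambda_i(f)$. Applying the Cauchy--Schwarz inequality to the rows of $u$, we get
\[
 \Bigl\|\sum_{i\le m}\eps_i\lambda_i\Bigr\|\le M\sqrt m\qquad\text{for all signs }\eps_i .
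\]
On the other hand, $\lambda_i(g_i)\ge1/2$. Also $\sum_{l<i}|\lambda_l|(|g_i|)\le1/4$, because $\mu\mapsto|\mu|(|g_i|)$ is weak$^*$ lower semicontinuous. Put $\rho_0=0$ and $\rho_i=|\lambda_1|\vee\dots\vee|\lambda_i|$. Then
\[
 \|\rho_i\|-\|\rho_{i-1}\|\ge(\rho_i-\rho_{i-1})(|g_i|)\ge\tfrac14 .
\]
By \eqref{eq:max}, $m/4\le\|\rho_m\|\le M\sqrt m$. This fails for large $m$.
\end{proof}

\section{Proofs of Theorem \ref{thm:beta} and the corollaries}

Closed sets of large measure which avoid longer and longer lists of points are a known source of small compacta with non-separable measures; see \cite{Pl} and the references there. We transfer this construction to the levels of the binary tree in order to obtain finite supports.

\begin{proof}[Proof of Theorem \ref{thm:beta}(i)]
Enumerate $2^\N=\{t_\alpha:\alpha<\cc\}$ and $\mathcal P(\N)=\{B_\alpha:\alpha<\cc\}$. Since $\nonN=\cc$, there are closed sets $H_\alpha\subseteq2^\N\setminus\{t_\beta:\beta\le\alpha\}$ of measure at least $3/4$. Let $S=\bigcup_{n\ge1}\{0,1\}^n$, and put
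\[
 C_s=\{s'\in S:s'\supseteq s\},\qquad
 A_\alpha=\{t|_n:t\in H_\alpha,\ n\in B_\alpha\}.
\]
Let $K$ be the Stone space of the algebra of subsets of $S$ generated by all $C_s$ and $A_\alpha$. We identify members of the algebra with clopen subsets of $K$. The algebra contains the singletons, so $S$ is a set of isolated points of $K$.

Each $p\in K\setminus S$ determines a branch $t(p)\in2^\N$ with $p\in C_{t(p)|_n}$ for all $n$. If $p\in A_\alpha$, then $t(p)\in H_\alpha$, as $H_\alpha$ is closed. So if $t(p)=t_\beta$, then $p\notin A_\alpha$ for all $\alpha\ge\beta$. Since $\cc$ has uncountable cofinality, a separable subspace of $K\setminus S$ meets fewer than $\cc$ of the sets $A_\alpha$. It therefore has weight less than $\cc$. Thus $K\setminus S$ contains no copy of $\beta\N$. Neither does $K$, because $\beta\N\setminus\N$ would lie in $K\setminus S$, and it contains a copy of $\beta\N$.

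Let $\mu_n$ be the uniform probability on $\{0,1\}^n$, and put $Tf=(\mu_n(f))_n\in\ell_\infty$. Let $F\subseteq K$ be finite. Choose $N$ such that $|F|2^{-N}\le1/8$ and $F\cap S$ lies in the first $N$ levels. Let $Z\supseteq F$ be the union of these levels and the sets $C_{t(p)|_N}$, $p\in F\setminus S$. Then $T$ maps $V=\{f\in C(K):f|_Z=0\}$ into $W=\{x\in\ell_\infty:P_Nx=0\}$. For $n>N$ we have $\mu_n(Z)\le1/8$. Moreover, $\mu_n(A_\alpha)$ is at least $3/4$ for $n\in B_\alpha$ and is $0$ otherwise. Hence
\[
 \|T\one_{A_\alpha\setminus Z}-\one_{B_\alpha}\|_\infty\le\tfrac38
 \qquad\text{whenever }\one_{B_\alpha}\in W.
\]
Every $m\in W^*$ satisfies $\sup\{|m(\one_B)|:\one_B\in W\}\ge\|m\|/2$. So $\|m\circ T|_V\|\ge\|m\|/8$, and therefore $T(V)=W$. The range of $T$ also contains $c_{00}$, so $T$ is onto $\ell_\infty$. It is open by Lemma \ref{lem:open}.
\end{proof}

Recall that $\omega_2$ is a \emph{precaliber of measure algebras} if every family of $\aleph_2$ non-zero elements of a probability algebra has a centred subfamily of size $\aleph_2$. Plebanek \cite{Pl} proved that in this case every compact space carrying a Radon measure of Maharam type $\aleph_2$ maps continuously onto $[0,1]^{\omega_2}$. We also need the following known fact (see \cite{DP,Kr}), whose proof we recall.

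\begin{lemma}\label{lem:precaliber}
If $\nonN=\aleph_1$, then $\omega_2$ is a precaliber of measure algebras.
\end{lemma}

\begin{proof}
By Maharam's theorem it suffices to consider the product measure on $2^{\omega_2}$. Fix a set $Y\subseteq2^\N$ of size $\aleph_1$ and outer measure $1$. Fix functions $g_\xi:\omega_1\to\omega_1$, $\xi<\omega_2$, any two of which agree only on a countable set. For $\delta<\omega_1$ let $e_\delta:\omega_1\to\N$ be injective on $\delta$. For $\gamma,\delta<\omega_1$ put $h_{\gamma\delta}(\xi)=e_\delta(g_\xi(\gamma))$. Each countable subset of $\omega_2$ is mapped injectively by some $h_{\gamma\delta}$.

Every set of positive measure in $2^{\omega_2}$ contains one which depends on countably many coordinates. Hence it contains one of the $\aleph_1$ points $y\circ h_{\gamma\delta}$, $y\in Y$. Given $\aleph_2$ non-zero elements of the measure algebra, apply a lifting to them. Then $\aleph_2$ of the lifted sets share a point, and the corresponding elements are centred.
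\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beta}(ii)]
Let $T:C_p(K)\to(\ell_\infty)_p$ be a continuous linear surjection. Replacing $K$ by the closure of $\bigcup_n\supp\mu_n$, we may assume that $K$ is separable, and so of weight at most $\cc$. By the closed graph theorem $T$ is bounded, so $T^*$ embeds $\ell_\infty^*$ in $C(K)^*$. The space $\ell_\infty^*$ contains a copy of $\ell_2(\cc)$ \cite{Ro}. Every weakly compact subset of $C(K)^*$ lies in $L_1(\lambda)$ for some Radon probability $\lambda$. Hence some $L_1(\lambda)$ has density $\cc$, that is, $\lambda$ has Maharam type $\cc=\aleph_2$.

By Lemma \ref{lem:precaliber} and Plebanek's theorem, there is a continuous surjection $\theta:K\to[0,1]^{\cc}$. The cube contains a copy of $\beta\N$. Choose a $\theta$-preimage of each point of $\N$, and extend this choice to a continuous map $\iota:\beta\N\to K$. Then $\theta\circ\iota$ is the identity, so $\iota$ is an embedding.
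\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
After multiplying the $n$th coordinate by $\|e_n\|$, we have $E\subseteq\ell_\infty$. Any two Banach sequence lattice norms on $E$ are equivalent, by the closed graph theorem. So necessity follows from Lemma \ref{lem:norm}. Conversely, suppose that $\Pi_E$ embeds in $\ell_1$. By \eqref{eq:block} and the norming hypothesis, $E$ is a closed ideal of some $\ell_\infty(\G)$, and Theorem \ref{thm:ideals}(ii) applies.

In the example, $\Pi_E=(\bigoplus_k\ell_{q'}^k)_{\ell_1}$, where $q'$ is the conjugate exponent. If $q'\le2$, then $\ell_{q'}$ embeds in $L_1$, so the spaces $\ell_{q'}^k$ embed uniformly in $\ell_1$. If $q'>2$ they do not, because $\ell_1$ has cotype $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
Choose $y_k\in G_k^*$ of norm one. The map $z\mapsto(y_k(z|_{I_k}))_k$ is pointwise continuous. It takes $c_0(\G)$ onto $c_0$ and $\ell_\infty(\G)$ onto $\ell_\infty$. The map $z\mapsto(z_{2n}-z_{2n-1})_n$ takes $c$ onto $c_0$. In the other direction, $R$ takes $\ell_\infty(\Omega)$ onto $\ell_\infty(\G)$. Moreover, $c_0(\G)_p$ and $c_p$ are quotients of $(c_0)_p$, by means of $R$ and the map \eqref{eq:U}. This proves (ii), and (i) follows from \cite[Theorem 1]{BKS19}.

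For (iii), take $\G$ from Theorem \ref{thm:ideals}(i), and suppose that $x\in E\setminus c_0(\G)$. There are $\delta>0$ and an infinite set $A$ with $\|x|_{I_k}\|\ge\delta$ for $k\in A$. For these $k$ choose $y_k$ to norm $x|_{I_k}$. Since $E$ is an ideal, it contains $\sum_{k\in A}a_k\one_{I_k}x$ for every bounded sequence $(a_k)$. Hence $z\mapsto(y_k(z|_{I_k}))_{k\in A}$ maps $E_p$ continuously onto $\ell_\infty(A)_p$. This contradicts the assumption on $X$.
\end{proof}

\end{document}
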